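\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\Var}{\operatorname{Var}}
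\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Sharp Carnot shape rates for Heisenberg BRW]
{Sharp Rates in the Carnot Shape Theorem for Branching Random Walks on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Li and Sun proved an almost sure path space shape theorem for the nearest neighbor branching random walk on the discrete Heisenberg group, under an $N\log N$ condition on the offspring number $N$. We remove this condition and find the exact almost sure order of the Hausdorff distance, for paths and for positions, for every offspring law with mean $1<\rho<\infty$. For light tails the order is $n^{-2/3}$ if $\rho<4$, $n^{-1}\log\log n$ if $\rho=4$, and $n^{-1}$ if $\rho>4$. For heavy tails it is an explicit functional of the offspring law.

For $\rho<4$ we also solve the variational problem for the central front $\Gamma_\rho$: there are exactly two maximizing paths, given by quadratures. The largest central coordinate equals $\Gamma_\rho n^2-(c_\rho+o(1))n^{4/3}$ almost surely on survival, with an explicit Airy constant $c_\rho>0$, if and only if $x^2\,\EE[N;N>\e^x]\to0$.
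\end{abstract}

\maketitle

\section{Introduction}

How fast does a branching population on the Heisenberg group approach its limit shape? Hu, Li and Sun \cite{HLS} showed that the rescaled ancestral paths of generation $n$, together with their areas, form a set $\cQ_n$ that converges almost surely on survival to a deterministic compact set $\cQ_\rho$. Here $\rho=\EE N$ is the offspring mean. Their theorem assumes $\EE[N\log_+N]<\infty$ and gives no rate. We determine the rate, up to constant factors, for every supercritical offspring law of finite mean.

\subsection*{The cost of following a path}

A horizontal path belongs to the limit when its large deviation cost up to each time $t$ is at most $t\log\rho$. Let $\rho<4$, and suppose that a lineage has to stay within distance $w$ of a path that uses this whole budget. Lagging by $w$ gains a factor of exponential order $w$ in the number of candidates. Against this stand two losses. Confinement for $n$ steps costs exponential order $n/w^2$. Also, families much larger than $\e^w$ do not occur among so few candidates, which costs exponential order $n\,\EE[N;N>\e^w]$. The rate is $w/n$ for the least $w$ that pays for both. At $\rho=4$ a single word can be followed by a critical subprocess, and a different balance appears.

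\subsection*{Main results (i): The rate in the path and spatial shape theorems}

Theorem~\ref{thm:rate} gives matching almost sure upper and lower bounds for the Hausdorff distance in path space and in space. For $\rho<4$ the order is $n^{-2/3}$ exactly when $\EE[N;N>\e^x]=O(x^{-2})$.

\subsection*{Main results (ii): The extremal path of the central front}

Let $\Gamma_\rho$ be the height of the limit shape. For $\rho<4$, the last remark of \cite{HLS} asks for a formula for $\Gamma_\rho$, for the maximizing paths and their contact sets, and for uniqueness. Theorem~\ref{thm:extremal} answers these questions and adds a stability estimate.

\subsection*{Main results (iii): The finite generation correction}

For $\rho<4$, \cite{HLS} places the largest central coordinate $M_n^Z$ within $O(n^{3/2}\sqrt{\log n})$ of $\Gamma_\rho n^2$. Theorem~\ref{thm:airy} identifies the second term as $-c_\rho n^{4/3}$, under a tail condition that is necessary and sufficient. Exact constants are obtained only for $M_n^Z$. We do not prove that the normalized Hausdorff distances converge.

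\subsection*{Proof ideas}

Outer containment follows by convex duality from one exponential bound that holds for all tilts of bounded variation at once. Inner coverage uses a tube estimate that is uniform over rough target paths. Its failure probability can be made doubly exponentially small, which permits a union bound over all targets.

The lower bounds come from the central front. Around the extremal path, the area is a linear functional plus a quadratic remainder, and both can contribute at order $n^{4/3}$. Perturbing the tilt shows that a deviation from the extremal path loses at least as much in the linear part as it gains in the quadratic part.

\subsection*{Relation to earlier work}

The model, the limit sets, the diagonal splitting of the rate function and the idea of using convexity in squared variables are from \cite{HLS}. Euclidean shape and pathwise growth theorems go back to \cite{Biggins,Git,HR}.

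On the line, the scale $n^{1/3}$ for following the fastest ray is due to Fang and Zeitouni \cite{FZ} and to Faraud, Hu and Shi \cite{FHS}. Mallein \cite{M19} found the necessary and sufficient tail condition for their result, and \eqref{eq:tail} below is its counterpart. Airy corrections in time inhomogeneous media were obtained by Mallein \cite{M15} and by Maillard and Zeitouni \cite{MZ}. Our $c_\rho$ is what the formula of \cite{M15} gives for the linearized area, and our barrier method follows these papers. We prove the linear estimates directly, since we need them almost surely, without second moments, and for perturbed tilts. The exponent $2/3$ also governs clustering in Strassen's law \cite{Grill,Talagrand}.

At $\rho=4$ the scale $\log\log n$ is that of Bramson \cite{Bramson} and Dekking and Host \cite{DH}. From it, \cite{HLS} derives the correction to $M_n^Z$ in probability when $\EE N^2<\infty$. Following all words at once is in the spirit of Benjamini and Kesten \cite{BK}.

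Among the tools, Lemma~\ref{lem:uniform} uses the adaptive dyadic partitions of Birman and Solomyak \cite{BS} and has the form of the dynamic regret bounds of online learning \cite{BW}. Lemma~\ref{lem:tube} is a small deviation bound of Mogulskii type \cite{Mog}. Lemma~\ref{lem:weights} is a version of the capacity bound of Lyons \cite{Lyons}.

\subsection*{Organization}

Section~\ref{sec:model} states the results, and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:path} proves Theorem~\ref{thm:rate} except for the lower bound when $\rho<4$. Section~\ref{sec:var} proves Theorem~\ref{thm:extremal}. Section~\ref{sec:front} proves Theorem~\ref{thm:airy} and the remaining bound.

\section{Model and main results}\label{sec:model}

\subsection{The model and the limit sets}

Give $\ZZ^3$ the product $(x,y,z)(a,b,c)=(x+a,y+b,z+c+xb)$. Consider a Galton--Watson tree with offspring number $N$, and assume only that
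\[
 1<\rho:=\EE N<\infty .
\]
Put $B:=\log\rho$. The edges carry independent increments, uniform on $\{(\pm1,0,0),(0,\pm1,0)\}$ and independent of the tree. The position $(X_u,Y_u,Z_u)$ of a particle $u$ is the ordered product of the increments on its ancestral line. Let $\cS$ be the survival event and $\mathcal N_k$ the size of generation $k$. The Seneta--Heyde theorem \cite{AN} gives
\begin{equation}\label{eq:growth}
 k^{-1}\log\mathcal N_k\longrightarrow B\qquad\text{almost surely on }\cS .
\end{equation}

We write horizontal vectors in the \emph{diagonal coordinates} $(x+y,x-y)$. The increments are then uniform on $S:=\{\pm1\}^2$, and a particle of generation $|u|=n$ has a \emph{word} $(\xi_1,\dots,\xi_n)\in S^n$. For $\ba\in S^n$, let $\omega_\ba$ be the path on $[0,1]$ that starts at $0$ and has velocity $a_k$ on $((k-1)/n,k/n)$. Write $\omega_u$ for the path of the word of $u$. The log Laplace transform of a letter and its Legendre transform on $D:=[-1,1]^2$ are
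\[
 \psi(p,q)=\log\cosh p+\log\cosh q,\qquad L(r,s)=\phi(r)+\phi(s),\qquad
 \phi(r)=\sum_{k\ge1}\frac{r^{2k}}{2k(2k-1)} .
\]
In particular $0\le L\le\log4$ on $D$. For a path $\omega=(x+y,x-y)$ from the origin, set
\[
 A_t(\omega):=\int_0^tx\dd y,\qquad A:=A_1,\qquad J_t(\omega):=\int_0^tL(\dot\omega(s))\dd s .
\]
Each step changes only one of $x,y$, so $A(\omega_u)=Z_u/n^2$. Let $\cC_\rho$ be the set of Lipschitz paths from the origin with velocity in $D$ and $J_t(\omega)\le Bt$ for all $t\in[0,1]$. As in \cite{HLS}, put
\[
 \cQ_n:=\{(\omega_u,A_\cdot(\omega_u)):|u|=n\},\qquad
 \cQ_\rho:=\{(\omega,A_\cdot(\omega)):\omega\in\cC_\rho\},
\]
with the uniform metric. Let $\cR_n,\cR_\rho\subset\RR^3$ be the corresponding sets of endpoints $(x(1),y(1),A(\omega))$, and let $\dH$ denote Hausdorff distance. Finally,
\[
 M_n^Z:=\max_{|u|=n}Z_u,\qquad \Gamma_\rho:=\sup_{\omega\in\cC_\rho}A(\omega).
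\]

\subsection{The sharp Carnot shape theorem}

For $x\ge0$ define
\[
 \tau_0(x):=\rho^{-1}\EE[N;N>\e^x],\qquad \tau(x):=\rho^{-1}\EE[N\min\{1,N\e^{-x}\}].
\]
The function $\tau$ is continuous and nonincreasing, $\tau(0)=1$, and $\tau(x)\to0$ as $x\to\infty$. Moreover,
\begin{equation}\label{eq:tau}
 \tau(x+y)\ge\e^{-y}\tau(x),\qquad \tau_0(x)\le\tau(x)\le\tau_0(x/2)+\e^{-x/2}\qquad(x,y\ge0).
\end{equation}
Let $x_n$ be the unique solution of $x=n\tau(x)$. Then $x_n\uparrow\infty$ and $x_n/n\downarrow0$. Set
\[
 w_n:=\begin{cases}
 n^{1/3}+x_n,&1<\rho<4,\\[1mm]
 \displaystyle\int_0^{x_n}\frac{\dd x}{\log(\e/\tau(x))},&\rho=4,\\[3mm]
 1,&\rho>4 .
 \end{cases}
\]
In every case $w_n/n\to0$.

\begin{theorem}[Sharp Carnot shape theorem]\label{thm:rate}
Let $1<\rho\le4$. There are constants $0<c\le C<\infty$, depending only on the law of $N$, such that almost surely on $\cS$, for all large $n$, each of
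\[
 \dH(\cQ_n,\cQ_\rho),\qquad \dH(\cR_n,\cR_\rho),\qquad \Gamma_\rho-M_n^Z/n^2
\]
lies between $c\,w_n/n$ and $C\,w_n/n$. For $4<\rho<\infty$ the same holds for the two Hausdorff distances, with $C$ a finite random variable.
\end{theorem}

Solving $x=n\tau(x)$ with the help of \eqref{eq:tau} gives the following cases.

\begin{corollary}[Explicit rates]
Almost surely on $\cS$, both Hausdorff distances behave as follows.
\begin{enumerate}
\item If $\rho<4$, they have exact order $n^{-2/3}$ if and only if $\tau_0(x)=O(x^{-2})$. They are $o(n^{-1/2})$ if $\EE[N\log_+N]<\infty$.
\item If $\rho=4$ and $\EE N^{1+\delta}<\infty$ for some $\delta>0$, they have exact order $n^{-1}\log\log n$.
\item If $\tau_0(x)\asymp x^{-\alpha}$, they have exact order $n^{-\alpha/(1+\alpha)}$ when $\rho<4$ and $0<\alpha\le2$, and $n^{-\alpha/(1+\alpha)}/\log n$ when $\rho=4$ and $\alpha>0$.
\end{enumerate}
\end{corollary}

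\subsection{The central front below saturation}

Let $1<\rho<4$. For $\theta=(p,q)$ put
\[
 \Lambda(\theta):=L(\nabla\psi(\theta))=\mathfrak e(p)+\mathfrak e(q),\qquad \mathfrak e(z):=z\tanh z-\log\cosh z,
\]
and define $p_0>0$ by $2\mathfrak e(p_0)=B$. Given $p_1>q_1>0$ with $\Lambda(p_1,q_1)=B$, form a curve $\mathcal G$ in the sector $p\ge|q|$, traversed with $q$ decreasing. Its first arc follows $\{\Lambda=B\}$ from $(p_0,p_0)$ to $(p_1,q_1)$. Its second arc follows $\{\psi=\psi(p_1,q_1)\}$ until it meets the line $q=-p$. Call $(p_1,q_1)$ \emph{balanced} if
\begin{equation}\label{eq:balance}
 \int_{\text{second arc}}(\Lambda-B)\coth p\,|\mathrm dq|=0 .
\end{equation}
For a balanced point set
\[
 \mathrm d\mathsf s:=\frac{2(q\dd p-p\dd q)}{(\psi+B)(\psi+\Lambda)},\qquad T:=\int_{\mathcal G}\mathrm d\mathsf s .
\]
We shall see that $\mathrm d\mathsf s>0$ on $\mathcal G$. Let $\theta^*:[0,1]\to\mathcal G$ be the parametrization by $t=\mathsf s/T$, and let $t_*\in(0,1)$ be the time at which it passes $(p_1,q_1)$. Put
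\[
 v^*:=\nabla\psi(\theta^*),\qquad \omega^*(t):=\int_0^tv^*(s)\dd s,\qquad
 \vartheta(t):=\frac1{T(\psi(\theta^*(t))+B)} .
\]

\begin{theorem}[The extremal path]\label{thm:extremal}
Let $1<\rho<4$. There is exactly one balanced point, and $\Gamma_\rho=1/(2T)$. The maximizers of $A$ on $\cC_\rho$ are $\omega^*$ and $-\omega^*$, and
\[
 \{t:J_t(\omega^*)=Bt\}=[0,t_*]\cup\{1\}.
\]
There is $C=C(\rho)$ such that
\begin{equation}\label{eq:stability}
 \min_\pm\norm{\dot\omega\pm v^*}_{L^2}^2\le C\,(\Gamma_\rho-A(\omega)),\qquad\omega\in\cC_\rho .
\end{equation}
\end{theorem}

\subsection{The sharp finite generation correction}

Let $-\mathsf a_1=-2.338\ldots$ be the largest zero of the Airy function $\operatorname{Ai}$. Define
\[
 \kappa:=-\dot\vartheta/\vartheta,\qquad \sigma^2:=\theta^*\cdot\nabla^2\psi(\theta^*)\theta^*,\qquad
 c_\rho:=\frac{\mathsf a_1}{2^{1/3}}\int_0^{t_*}\vartheta\,(\sigma\kappa)^{2/3}\dd t .
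\]
Section~\ref{sec:var} shows that $\kappa>0$ on $(0,t_*)$ and $\kappa=0$ on $(t_*,1]$. Hence $c_\rho>0$.

\begin{theorem}[Airy correction]\label{thm:airy}
Let $1<\rho<4$. Almost surely on $\cS$,
\[
 \liminf_{n\to\infty}\frac{\Gamma_\rho n^2-M_n^Z}{n^{4/3}}\ge c_\rho .
\]
If
\begin{equation}\label{eq:tail}
 x^2\,\EE[N;N>\e^x]\longrightarrow0\qquad(x\to\infty),
\end{equation}
the ratio converges to $c_\rho$ almost surely on $\cS$. Otherwise its upper limit exceeds $c_\rho$ almost surely on $\cS$.
\end{theorem}

\section{Random walk and branching preliminaries}\label{sec:prelim}

This section proves two estimates for a single walk and two lemmas that produce particles. Constants $c,C$ may change from line to line and never depend on $n$. Let $\Var f$ be the sum of the total variations of the coordinates of $f$. For continuous paths from the origin, integration by parts gives
\begin{equation}\label{eq:area}
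 \sup_t|A_t(f)-A_t(g)|\le C\norm{f-g}_\infty(\Var f+\Var g).
\end{equation}
Given tilts $\theta_1,\dots,\theta_n\in\RR^2$, let $\QQ$ make the letters independent with $\QQ(\xi_k=s)=\frac14\e^{\theta_k\cdot s-\psi(\theta_k)}$, and put
\[
 W_k:=\sum_{i\le k}\bigl(B+\psi(\theta_i)-\theta_i\cdot\xi_i\bigr).
\]
The many to one formula reads $\EE\sum_{|u|=k}\e^{-W_k(u)}F(u)=\EE_\QQ F$ for functions $F$ of the word.

\subsection{A bound for all tilts at once}

For a sequence of numbers or vectors $p=(p_1,\dots,p_m)$, write $\norm p_V:=|p_m|_1+\sum_{i<m}|p_{i+1}-p_i|_1$.

\begin{lemma}\label{lem:uniform}
Let $\xi_1,\dots,\xi_m$ be independent uniform signs, and let $\Phi(p):=\sum_i(p_i\xi_i-\log\cosh p_i)$. There is an absolute constant $C$ such that
\[
 \EE\exp\sup_{p\in\RR^m}\bigl\{\Phi(p)-Cm^{1/3}(1+\norm p_V^{2/3})\bigr\}\le1 .
\]
\end{lemma}

\begin{proof}
Extending $p$ by zeros, we may assume that $m$ is a power of two.

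\emph{Coding.} For a dyadic interval $I$ of indices put $y_I:=|I|^{1/2}\sum_{i,i+1\in I}|p_{i+1}-p_i|$. Starting from the full interval, split $I$ into halves whenever $y_I>1$. This gives a finite binary tree. Label each node by $k_I:=\lfloor|I|^{1/2}p_{\max I}\rfloor$, and call the labelled tree the code of $p$. Put $d_I:=k_I$ at the root, and $d_{I'}:=k_{I'}-\lfloor k_I/\sqrt2\rfloor$ for a child $I'$ of $I$. These numbers determine the labels. They satisfy $|d_{\rm root}|\le1+\sqrt m\norm p_V$ and $|d_{I'}|\le y_I+2$.

Give a code the weight $\pi:=\prod_I\frac16(1+|d_I|)^{-2}$, the product running over its nodes. The weights sum to at most one, because $\sum_{d\in\ZZ}(1+|d|)^{-2}<3$ and the sum of $2^{-\#\text{nodes}}$ over finite full binary trees is one.

By concavity, the dyadic intervals of length $\ell$ satisfy
\[
 \sum_{|I|=\ell}\log(1+y_I)\le\frac m\ell\log\Bigl(1+\frac{\ell^{3/2}\norm p_V}m\Bigr).
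\]
Summing over dyadic $\ell$, separately below and above $(m/\norm p_V)^{2/3}$, gives at most $Cm^{1/3}\norm p_V^{2/3}$. Every split node has $y_I>1$, so the code of $p$ satisfies
\begin{equation}\label{eq:code}
 \log(1/\pi)+\#\text{leaves}\le Cm^{1/3}(1+\norm p_V^{2/3}).
\end{equation}

\emph{One code.} Let $\bar p$ equal $k_I|I|^{-1/2}$ on each leaf $I$. Let $M_I$ be the largest absolute partial sum of $\xi_i-\tanh\bar p_i$ within $I$. Concavity of $\Phi$ and summation by parts show that every $p$ with this code satisfies
\[
 \Phi(p)\le\Phi(\bar p)+\sum_i(p_i-\bar p_i)(\xi_i-\tanh\bar p_i)\le\Phi(\bar p)+2\sum_{I\text{ leaf}}|I|^{-1/2}M_I .
\]
Under the law with density $\e^{\Phi(\bar p)}$ the $M_I$ are independent, and Hoeffding's maximal inequality bounds the probability of $M_I>t|I|^{1/2}$ by $2\e^{-t^2/2}$. So the supremum of $\e^{\Phi(p)}$ over the $p$ with this code has expectation at most $C^{\#\text{leaves}}$. Multiply by $\pi C^{-\#\text{leaves}}$, sum over codes, and use \eqref{eq:code}.
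\end{proof}

\subsection{A uniform tube estimate}

We use a theorem of B\'ar\'any and Grinberg \cite{BG}. Suppose that sets $C_1,\dots,C_m$ lie in the ball of radius $r$ about $0$ in $\RR^d$, and that each has $0$ in its convex hull. Then there are $c_j\in C_j$ with $|\sum_{j\le k}c_j|\le2dr$ for every $k\le m$.

\begin{lemma}\label{lem:tube}
Let $\eta_1,\dots,\eta_n$ be independent centered vectors in $\RR^2$ with $|\eta_i|\le1$ and $\sum\EE|\eta_i|^2\le R^3$, where $R\ge1$. Then, with an absolute constant $C$,
\[
 \PP\Bigl(\max_k\Bigl|\sum_{i\le k}\eta_i\Bigr|\le CR\Bigr)\ge\e^{-CR}.
\]
\end{lemma}

\begin{proof}
Cut the indices into $m\le R+1$ consecutive blocks, each with $\sum\EE|\eta_i|^2\le2R^2$. Call a block good if its partial sums have norm at most $8R$. By Kolmogorov's inequality this has probability at least $31/32$.

Let $\zeta$ be the sum of a block and $e$ a unit vector. Put $\Xi:=e\cdot\zeta$ and $s^2:=\EE\Xi^2$. If $s\le1$, then $\PP(\Xi\le2)\ge3/4$. If $s>1$, then $\EE\Xi^4\le4s^4$, so H\"older's inequality gives $\EE\Xi_-=\frac12\EE|\Xi|\ge s/4$ and $\PP(\Xi<0)\ge1/16$. In both cases $e\cdot\zeta\le2$ has probability at least $1/32$, conditionally on the block being good.

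Take $M$ independent copies of the conditioned block. Suppose that the point $z$ of the convex hull of their sums nearest to $0$ has $|z|>2$. Then $z$ is also the nearest point of the hull of some three sums, and all the other sums satisfy $\zeta\cdot z/|z|>2$. This has probability at most $\binom M3(31/32)^{M-3}$, which is below $1/2$ for a suitable absolute $M$.

Do this independently for all blocks. With probability at least $2^{-m}$, the $j$th hull contains a point $z_j$ with $|z_j|\le2$ for every $j$. Apply the B\'ar\'any--Grinberg theorem to the sums translated by $-z_j$. It selects one copy of each block so that the concatenated walk stays within $4(8R+2)+2m+8R\le CR$ of the origin. There are $M^m$ selections, and each has the law of the walk conditioned on all blocks being good. The required probability is therefore at least $(31/32)^m(2M)^{-m}$.
\end{proof}

\begin{corollary}\label{cor:tube}
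Suppose that all coordinates of $\theta_1,\dots,\theta_n$ are at most $\log(2n)$ in absolute value, and let $v_i:=\nabla\psi(\theta_i)$. With $\QQ$-probability at least $\e^{-Cn^{1/3}}$,
\begin{equation}\label{eq:tube}
 \Bigl|\sum_{i\le k}(\xi_i-v_i)\Bigr|+\Bigl|\sum_{i\le k}\theta_i\cdot(\xi_i-v_i)\Bigr|\le Cn^{1/3}\qquad\text{for all }k\le n,
\end{equation}
where $C$ is absolute.
\end{corollary}

\begin{proof}
The two coordinates are independent, so consider one of them, with tilts $p_i$. For $1\le j\le1+\log(2n)$, take the indices with $j-1\le|p_i|<j$ and the vectors $\eta_i:=\frac13(\xi_i-v_i)(1,p_i/j)$. Since $\EE_\QQ|\eta_i|^2\le\e^{-2(j-1)}$, Lemma~\ref{lem:tube} applies with $R_j:=1+n^{1/3}\e^{-2(j-1)/3}$. These classes of indices are independent, and $\sum_jjR_j\le Cn^{1/3}$.
\end{proof}

\subsection{Offspring truncation and amplification}

The $K$-truncated tree keeps the first $N\wedge K$ children of every particle. Its mean $\rho_K$ satisfies
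\begin{equation}\label{eq:trunc}
 \rho_K/\rho\ge1-\tau_0(x)\ge1-\tau(x)\qquad\text{if }K\ge\e^x .
\end{equation}
Call a set $E\subset S^n$ \emph{realized} if it contains the word of some particle.

\begin{lemma}\label{lem:weights}
Let $h$ map words of length at most $n$ to $[0,1]$, with
\begin{equation}\label{eq:sub}
 h(\ba)\le\frac{\rho_K}4\sum_{s\in S}h(\ba s)\qquad(|\ba|<n).
\end{equation}
Then $\{\ba\in S^n:h(\ba)>0\}$ is realized with probability at least $h(\varnothing)/(1+Kn)$.
\end{lemma}

\begin{proof}
Let $\pi(\ba)$ be the probability that a particle with word $\ba$ has a descendant in the truncated tree whose word is in this set. Put $\bar\pi:=\frac14\sum_s\pi(\ba s)$. Since $(1-z)^j\le1/(1+jz)$,
\[
 \pi(\ba)=1-\EE(1-\bar\pi)^{N\wedge K}\ge\frac{\rho_K\bar\pi}{1+K\bar\pi}.
\]
The right side increases with $\bar\pi$. Backward induction gives $\pi(\ba)\ge h(\ba)/(1+K(n-|\ba|))$.
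\end{proof}

\begin{lemma}\label{lem:amplify}
For each large $n$, let $b_n\ge n^{1/4}$, and fix at most $(2n)^{2n}$ subsets of $S^n$, each realized with probability at least $\e^{-b_n}$. Almost surely on $\cS$, for all large $n$, each of these sets contains a word $\ba$ such that $\norm{\omega_u-\omega_\ba}_\infty\le Cb_n/n$ for some $|u|=n$. Here $C$ depends only on $\rho$.
\end{lemma}

\begin{proof}
Put $k:=\lceil4b_n/B\rceil$. By \eqref{eq:growth}, eventually $\mathcal N_k\ge\e^{2b_n}$. The probability that this holds while one of the sets is realized in no subtree rooted in generation $k$ is at most $(2n)^{2n}\exp(-\e^{b_n})$, which is summable. If a subtree contains the word $\ba$, let $u$ be the generation $n$ ancestor of the corresponding particle of generation $k+n$. Then $\norm{\omega_u-\omega_\ba}_\infty\le2k/n$.
\end{proof}

\section{Path space convergence rates}\label{sec:path}

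On $\cS$ we have
\[
 \Gamma_\rho-M_n^Z/n^2\le\dH(\cR_n,\cR_\rho)\le C\dH(\cQ_n,\cQ_\rho)\le C\dH(\{\omega_u:|u|=n\},\cC_\rho),
\]
the last step by \eqref{eq:area}. So it suffices to prove the upper bounds for horizontal paths and, when $\rho\le4$, the lower bounds for the central front.

\subsection{Outer containment}

Apply Lemma~\ref{lem:uniform} to both coordinates. By Markov's inequality, the expected number of particles in generation $m$ for which some $\theta\in(\RR^2)^m$ gives $-W_m>Cm^{1/3}(1+\norm\theta_V^{2/3})+2\log m$ is at most $m^{-2}$. For the finitely many exceptional generations use $-W_m\le m\log4$. Thus, almost surely, for all large $n$ and all $|u|=n$,
\begin{equation}\label{eq:alltilts}
 \sum_{k\le m}\bigl(\theta_k\cdot\xi_k-\psi(\theta_k)-B\bigr)\le Cn^{1/3}(1+\norm\theta_V^{2/3})
 \qquad\text{for all }m\le n,\ \theta\in(\RR^2)^m .
\end{equation}

\begin{proposition}[Outer containment]\label{prop:outer}
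Almost surely, for all large $n$, every $\omega_u$ with $|u|=n$ is within $Cn^{-2/3}$ of $\cC_\rho$.
\end{proposition}

\begin{proof}
Fix a word satisfying \eqref{eq:alltilts}, and let
\[
 \Delta:=\min_{v\in D^n}\Bigl\{\max_{k\le n}\Bigl|\sum_{i\le k}(\xi_i-v_i)\Bigr|_\infty+\max_{0\le k\le n}\sum_{i\le k}(L(v_i)-B)\Bigr\}.
\]
By summation by parts, the expression in braces is the maximum of
\[
 \sum_k\bigl(\varpi_k\cdot(\xi_k-v_k)+\beta_k(L(v_k)-B)\bigr)
\]
over $\norm\varpi_V\le1$ and $1\ge\beta_1\ge\dots\ge\beta_n\ge0$. This function is continuous, convex in $v$ and linear in $(\varpi,\beta)$, on compact convex sets. By the minimax theorem we may minimize over $v$ first, and by continuity we may take $\beta_n>0$. With $\theta_k:=\varpi_k/\beta_k$ and $\beta_{n+1}:=0$,
\[
 \Delta=\sup_{\varpi,\beta}\sum_{m=1}^n(\beta_m-\beta_{m+1})\sum_{k\le m}\bigl(\theta_k\cdot\xi_k-\psi(\theta_k)-B\bigr).
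\]
Since $1/\beta_k$ is nondecreasing, $\norm{(\theta_1,\dots,\theta_m)}_V\le3/\beta_m$. Also $\sum_m(\beta_m-\beta_{m+1})\beta_m^{-2/3}\le\int_0^1\beta^{-2/3}\dd\beta=3$. Hence $\Delta\le Cn^{1/3}$ by \eqref{eq:alltilts}.

The polygonal path $\omega$ with the minimizing velocities satisfies $\norm{\omega-\omega_u}_\infty\le\Delta/n$ and $J_t(\omega)\le Bt+\Delta/n$. The delayed path $t\mapsto\omega((t-\Delta/(Bn))_+)$ belongs to $\cC_\rho$ and is within $\Delta/(Bn)$ of $\omega$.
\end{proof}

\subsection{Inner coverage below saturation}

\begin{proposition}[Inner coverage]\label{prop:inner}
Let $\rho<4$. Almost surely on $\cS$, for all large $n$, every $\omega\in\cC_\rho$ is within $Cw_n/n$ of some $\omega_u$ with $|u|=n$.
\end{proposition}

\begin{proof}
Average $\dot\omega$ over each interval $((k-1)/n,k/n)$, and round each coordinate toward zero to $\{j/n:|j|<n\}$. This produces one of at most $(2n)^{2n}$ sequences $(v_k)$. Its polygonal path is within $C/n$ of $\omega$, and $\sum_{i\le k}L(v_i)\le Bk$ by Jensen's inequality.

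The tilts defined by $\nabla\psi(\theta_k)=v_k$ satisfy the hypothesis of Corollary~\ref{cor:tube}. Let $E$ be the set of words satisfying \eqref{eq:tube}. On $E$,
\[
 W_k=\sum_{i\le k}(B-L(v_i))-\sum_{i\le k}\theta_i\cdot(\xi_i-v_i)\ge-b,\qquad b:=Cn^{1/3}.
\]
Take $K:=\lceil\e^{x_n}\rceil$. By \eqref{eq:trunc}, $(\rho_K/\rho)^n\ge(1-x_n/n)^n\ge\e^{-2x_n}$ for large $n$. The function
\[
 h(\ba):=\e^{-b-W_k(\ba)}(\rho_K/\rho)^{n-k}\,\QQ(E\mid\ba),\qquad k=|\ba|,
\]
takes values in $[0,1]$ and satisfies \eqref{eq:sub} with equality. By Lemma~\ref{lem:weights}, $E$ is realized with probability at least $\e^{-Cw_n}$. Lemma~\ref{lem:amplify} finishes the proof.
\end{proof}

Propositions~\ref{prop:outer} and~\ref{prop:inner} give the upper bound in Theorem~\ref{thm:rate} for $\rho<4$.

\subsection{The saturated regimes}

If $\rho\ge4$, then $\cC_\rho$ contains every path with velocity in $D$, and in particular every $\omega_u$. Each such path is within $C/n$ of the path of a word: choose each sign so as to move toward the next target value. For the upper bound it is thus enough to match every word of length $n$ by a particle, up to $Cw_n$ letters. We use the following consequence of $\e^{-x}\le1-x+x^2/2$. For independent copies $\Xi_i$ of a variable $\Xi\ge0$,
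\begin{equation}\label{eq:lowertail}
 \PP\Bigl(\sum_{i\le M}\Xi_i\le(1-\delta)M\EE\Xi\Bigr)\le\exp\Bigl(-\frac{\delta^2M(\EE\Xi)^2}{2\EE\Xi^2}\Bigr).
\end{equation}

\subsubsection{Above saturation}

\begin{proof}[Proof of Theorem~\ref{thm:rate} for $\rho>4$]
Choose $K$ and $\delta>0$ with $\rho_K/4\ge\e^{2\delta}$ and $\delta<B$. For $k\ge k_0$, let $E_k$ be the event that each word of length $k$ agrees, after its first $k_0$ letters, with the words of at least $\e^{\delta k}$ particles. Apply \eqref{eq:lowertail} to the number of retained children with a given letter. This gives $\PP(E_k\setminus E_{k+1})\le4^{k+1}\exp(-c\e^{\delta k})$, which is summable over all pairs $k\ge k_0$. By \eqref{eq:growth}, almost surely on $\cS$ there is $k_0$ for which all $E_k$ occur. This proves the upper bound. For the lower bound, $(1/(2n),0,0)\in\cR_\rho$ is at distance at least $1/(2n)$ from $\cR_n$.
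\end{proof}

\subsubsection{The critical saturation point}

Let $\rho=4$, and put
\[
 \lambda(x):=\log(\e/\tau(x)),\qquad G(x):=\int_0^x\frac{\dd y}{\lambda(y)} .
\]
By \eqref{eq:tau}, $\lambda$ is nondecreasing and $1$-Lipschitz, with $1\le\lambda(x)\le1+x$, and it tends to infinity. Hence $G$ is concave and $w_n=G(x_n)\to\infty$.

\begin{proof}[Proof of the upper bound for $\rho=4$]
For a large integer $z_0$ define
\[
 z_{j+1}:=z_j+\frac{\lambda(z_j)}{20},\qquad \ell_j:=\Bigl\lceil\frac{\lambda(z_j)}{8\tau(z_j)}\Bigr\rceil,\qquad n_0:=10z_0,\qquad n_{j+1}:=n_j+\ell_j .
\]
Let $E_j$ be the event that each word of length $n_j$ differs in at most $n_0+j$ places from the words of at least $\e^{10z_j}$ particles.

\emph{One stage.} Write $z=z_j$, $\ell=\ell_j$, $\lambda=\lambda(z)$ and $K=\lceil\e^z\rceil$. Let $\Xi$ count the particles of generation $\ell$ in a $K$-truncated tree whose word differs from a given word in at most one place. By \eqref{eq:trunc}, for large $z_0$,
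\[
 \EE\Xi=(1+3\ell)(\rho_K/4)^\ell\ge3\ell\,\e^{-2\tau(z)\ell}\ge3\ell\,\e^{-\lambda/4-2}\ge2\e^{\lambda/2}.
\]
Sort pairs of counted particles by their last common ancestor. Each of the $\ell$ generations contains on average at most $1+3\ell$ possible ancestors. Each of these has on average at most $4K$ ordered pairs of children, and each child has on average at most $1+3\ell$ counted descendants. Since $\ell\le(1+z)\e^z$,
\[
 \EE\Xi^2\le(1+3\ell)+4K\ell(1+3\ell)^3\le\e^{6z}.
\]
Also $j\le20z_j$, so $n_{j+1}\le10z_0+(j+1)\ell_j\le\e^{2z_j}$. Now \eqref{eq:lowertail} and a union bound over words give
\[
 \PP(E_j\setminus E_{j+1})\le4^{n_{j+1}}\exp(-\e^{4z_j}/2)\le\e^{-z_0-j/20}.
\]
This is summable over $j$ and $z_0$. By \eqref{eq:growth} and $B>1$, almost surely on $\cS$ there is $z_0$ for which all $E_j$ occur.

\emph{The number of stages.} Take $n$ with $x_n>z_0$. Let $i$ be the first index with $z_i\ge x_n$, and $j$ the first with $z_j\ge z_i+x_n$. For $k\ge i$ we have $\ell_k\ge(z_{k+1}-z_k)/\tau(x_n)$, so $n_j\ge x_n/\tau(x_n)=n$. Since $z_{k+1}\le2z_k$, we have $z_j\le6x_n$. The Lipschitz bound on $\lambda$ gives $G(z_{k+1})-G(z_k)\ge1/21$. Hence $j\le21G(6x_n)\le126w_n$, and every word of length $n$ is matched up to $10z_0+126w_n$ letters.
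\end{proof}

\begin{proof}[Proof of the lower bound for $\rho=4$]
\emph{The generating function.} Let $f(z):=1-\EE(1-z)^N$ on $[0,1]$. We claim that for some $c_0\in(0,1/2)$,
\begin{equation}\label{eq:gf}
 f(z\wedge1)\le4z(1-2c_0\tau(y))\qquad\text{if }y\ge0\text{ and }z\ge\e^{-y}/4 .
\end{equation}
We may assume $z\le1$. Then $4z-f(z)=z\,\EE\sum_{i<N}(1-(1-z)^i)$. Keeping only the indices $i\ge N/2$ bounds this below by $cz\,\EE[N\min\{1,N\e^{-y}\};N\ge2]$. The last expectation is at least $3\e^{-y}$, while the event $N=1$ contributes at most $\e^{-y}$ to $4\tau(y)$. So it is at least $3\tau(y)$, which proves \eqref{eq:gf}.

\emph{The minimal defect.} Let $d_k$ be the least number of letters other than $(1,1)$ in the word of a particle of generation $k$. The probabilities $\pi(k,j):=\PP(d_k\le j)$ satisfy
\[
 \pi(k+1,j)=f\bigl(\tfrac14\pi(k,j)+\tfrac34\pi(k,j-1)\bigr),\qquad\pi(k,-1)=0 .
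\]
Define $y_0:=0$ and $y_{i+1}:=y_i+\log(3/(c_0\tau(y_i)))$. Then $y_i\ge i$ and $G(y_{i+1})-G(y_i)\le C$. So $I=I_n:=\max\{i:y_i\le c_0x_n\}$ is at least $cw_n$ for large $n$. We show that
\[
 \pi(k,j)\le\bar\pi(k,j):=\exp\bigl(-y_{I-j}+c_0\tau(x_n)(n-k)\bigr),\qquad 0\le k\le n,\ 0\le j\le I .
\]
For $k=0$ the right side is at least one. Assume the bound for some $k<n$, and put $y:=y_{I-j}$. The argument of $f$ in the recursion is then at most $\frac14\bar\pi(k,j)(1+c_0\tau(y))$. By \eqref{eq:gf} and $\tau(y)\ge\tau(x_n)$,
\[
 \pi(k+1,j)\le\bar\pi(k,j)(1-c_0\tau(y))\le\bar\pi(k+1,j),
\]
which completes the induction. In particular $\PP(d_n\le I_n/2)\le\e^{-I_n/2}$. Apply Borel--Cantelli along the first $n$ at which $I_n$ takes each of its values. Since $d_n$ and $I_n$ are nondecreasing, $d_n\ge cw_n$ eventually. The same holds for the letter $(-1,-1)$. Thus, almost surely, $m-|X_u|\ge cw_m$ for all large $m$ and all $|u|=m$.

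\emph{Conversion to area.} Along a lineage of length $n$ put $F_i:=Z_i+(n-i+|X_i|)^2/4$, and let $m:=\lfloor n/4\rfloor$. Before time $m$, a step that increases $|X|$ changes neither $F_i$ nor $i-|X_i|$. A step in the $y$ direction raises $i-|X_i|$ by one and lowers $F_i$ by at least $n/4$. A step that decreases $|X|$ raises $i-|X_i|$ by two and lowers $F_i$ by at least $n/2$. If $j$ of the last $n-m$ steps are in the $x$ direction, then
\[
 Z_n\le Z_m+(|X_m|+j)(n-m-j)\le F_m\le\frac{n^2}4-\frac n4(m-|X_m|).
\]
We have $\Gamma_4\ge1/4$, by moving in the $x$ direction for half the time and then in the $y$ direction. Finally $x_m\ge(m/n)x_n$, so $w_m\ge(m/n)w_n$ by concavity. Hence $\Gamma_4-M_n^Z/n^2\ge cw_n/n$ eventually.
\end{proof}

\section{Variational analysis of the central front}\label{sec:var}

From now on $1<\rho<4$. For a path $\omega=(x+y,x-y)$ from the origin with velocity $v=(r,s)\in L^2$, put
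\[
 P:=\tfrac12(y(1)-y+x),\qquad Q:=\tfrac12(y(1)-y-x),
\]
as in \cite{HLS}. This pair is the unique solution of
\begin{equation}\label{eq:PQ}
 \dot P=s/2,\qquad\dot Q=-r/2,\qquad Q(0)=P(0),\qquad Q(1)=-P(1).
\end{equation}
For any other such path $f$, integration by parts gives
\begin{gather}
 A(\omega+f)=A(\omega)+\int_0^1(P,Q)\cdot\mathrm df+A(f),\label{eq:expand}\\
 A(\omega)=\frac12\int_0^1(Pr+Qs)\dd t=\int_0^1Pr\dd t-P(0)^2-P(1)^2 .\label{eq:APQ}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
\emph{The two arcs.} The even function $\mathfrak e$ increases from $0$ to $\log2$ on $[0,\infty)$. The ratio $\mathfrak r(z):=\tanh z/\mathfrak e'(z)=\sinh(2z)/(2z)$ is strictly increasing there. Along the first and second arcs, respectively,
\[
 \frac{\mathrm d\psi}{\mathrm dp}=\mathfrak e'(p)\bigl(\mathfrak r(p)-\mathfrak r(q)\bigr),\qquad
 \frac{\mathrm d\Lambda}{\mathrm dq}=\tanh q\,\Bigl(\frac1{\mathfrak r(q)}-\frac1{\mathfrak r(p)}\Bigr).
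\]
So $\psi$ has positive derivative on the first arc, except at its initial point. On the second arc $\Lambda$ is even in $q$ and strictly increasing in $|q|$. If that arc ends at $(q_2,-q_2)$, then $\Lambda<B$ for $|q|<q_1$ and $\Lambda>B$ for $-q_2\le q<-q_1$.

\emph{Existence of a balanced point.} The integral in \eqref{eq:balance} is continuous in $p_1$. It has a negative limit as $p_1\downarrow p_0$, because then $q_1,q_2\to p_0$. If $B<\log2$, it has a positive limit as $q_1\downarrow0$. If $B\ge\log2$, let $p_1\to\infty$, so that $q_2\to\infty$. The negative part stays bounded, since $q_1\le p_0\le p$. For $|q|\ge p_0+1$ we have $\Lambda\ge2\mathfrak e(p_0+1)>B$, so the integral tends to infinity. In all cases a balanced point exists. Fix one.

\emph{The candidate.} On the first arc $p$ increases and $q>0$ decreases, so $\mathrm d\mathsf s>0$. On the second arc, $\theta\cdot\nabla\psi=\psi+\Lambda$ gives $\mathrm d\mathsf s=2\coth p\,|\mathrm dq|/(\psi+B)$. Thus $\theta^*$ is continuous, and smooth on $[0,t_*]$ and on $[t_*,1]$. Condition \eqref{eq:balance} says that $J_1(\omega^*)=B$. The sign pattern of $\Lambda-B$ now shows that $\omega^*\in\cC_\rho$, with contact set $[0,t_*]\cup\{1\}$.

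We also see that $\kappa>0$ on $(0,t_*)$ and $\kappa=0$ on $(t_*,1]$. As $\vartheta$ is nonincreasing, integration by parts gives
\begin{equation}\label{eq:slack}
 \int_0^1\vartheta\,(L(\dot\omega)-B)\dd t\le0=\int_0^1\vartheta\,(L(v^*)-B)\dd t,\qquad\omega\in\cC_\rho .
\end{equation}
Next, along $\mathcal G$,
\[
 \mathrm d\Bigl(\frac\theta{\psi+B}\Bigr)=\frac12(\tanh q,-\tanh p)\dd\mathsf s .
\]
Indeed, both sides have the same scalar product with $(q,-p)$. Both are orthogonal to $\nabla\psi$, the left side because $(B-\Lambda)\dd\psi=0$ on each arc. Hence $(P^*,Q^*):=\vartheta\theta^*$ solves \eqref{eq:PQ} for $v^*=(r^*,s^*)$. By \eqref{eq:APQ} and \eqref{eq:slack},
\[
 2A(\omega^*)=\int_0^1\vartheta\,(\psi+\Lambda)(\theta^*)\dd t=1/T .
\]

\emph{A weighted Wirtinger identity.} Write $\theta^*=(p,q)$, and put
\[
 \alpha:=\frac{\vartheta p}{\tanh p},\qquad\beta:=\frac{\vartheta q}{\tanh q},\qquad
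 \mathcal E(v):=\frac12\int_0^1(\alpha r^2+\beta s^2)\dd t,
\]
with $\beta=\vartheta$ where $q=0$. Then $P^*=\alpha r^*$, $Q^*=\beta s^*$ and $\mathcal E(v^*)=A(\omega^*)$. The functions $\alpha,\beta,P^*,r^*$ are continuous and positive. For any path $\omega$ with $v\in L^2$, set $\gamma:=P/P^*$, so that $2P^*\dot\gamma=s-\gamma s^*$. By \eqref{eq:PQ},
\[
 \tfrac12\alpha(r-\gamma r^*)^2+\tfrac12\beta(s-\gamma s^*)^2=\tfrac12(\alpha r^2+\beta s^2)-Pr-\frac{\mathrm d}{\mathrm dt}(\gamma^2P^*Q^*).
\]
Integrating and using \eqref{eq:APQ} gives
\begin{equation}\label{eq:wirtinger}
 \mathcal E(v)-A(\omega)=\frac12\int_0^1\bigl\{\alpha(r-\gamma r^*)^2+\beta(s-\gamma s^*)^2\bigr\}\dd t\ge0 .
\end{equation}

\emph{Optimality and stability.} By its power series, $z\mapsto\phi(\sqrt z)$ has second derivative at least $1/6$. Therefore
\[
 \vartheta\,(L(v)-L(v^*))\ge\tfrac12\alpha(r^2-r^{*2})+\tfrac12\beta(s^2-s^{*2})+\tfrac1{12}\vartheta\,(r^2-r^{*2})^2 .
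\]
Let $\omega\in\cC_\rho$ and $\Delta:=A(\omega^*)-A(\omega)$. Integrating, and using \eqref{eq:slack} and \eqref{eq:wirtinger}, we get
\[
 \Delta\ge c\norm{v-\gamma v^*}_{L^2}^2+c\norm{\,|r|-r^*}_{L^2}^2 .
\]
So $\omega^*$ is a maximizer, and so is $-\omega^*$. The formula for $\dot\gamma$ gives $\norm{\gamma-\gamma(0)}_\infty\le C\sqrt\Delta$, and thus $\norm{v-\gamma(0)v^*}_{L^2}\le C\sqrt\Delta$. Comparing with the bound on $|r|-r^*$ gives $\bigl||\gamma(0)|-1\bigr|\le C\sqrt\Delta$. This proves \eqref{eq:stability}, and $\pm\omega^*$ are the only maximizers. Only one of them has $r>0$, and it determines $\theta^*(t_*)$. Hence the balanced point is unique.
\end{proof}

\section{Finite generation corrections below saturation}\label{sec:front}

This section first finds the minimum of the linearized area loss over a generation, and then controls the quadratic remainder.

\subsection{Linearization}

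Write $\eps:=n^{-1/3}$, $t_k:=k/n$ and $\vartheta_k:=\vartheta(t_k)$, and similarly $\theta_k^*,v_k^*$. For a polynomial map $g:[0,1]\to\RR^2$, use the tilts $\theta_k:=\theta_k^*+\eps g(t_k)$ and define
\[
 \cL^g(u):=\sum_{k=1}^n\vartheta_k(W_k-W_{k-1}),\qquad\cL:=\cL^0,\qquad e_u:=\omega_u-\omega^* .
\]
The following estimates are uniform over words of length $n$. They follow from \eqref{eq:slack}, \eqref{eq:expand} and Taylor's formula, respectively:
\begin{align}
 \cL(u)&=-n\int_0^1\vartheta\theta^*\cdot\mathrm de_u+O(1),\label{eq:lin}\\
 \Gamma_\rho-Z_u/n^2&=\cL(u)/n-A(e_u)+O(1/n),\label{eq:deficit}\\
 \eps\cL(u)&=\eps\cL^g(u)+\int_0^1\vartheta g\cdot\mathrm d(e_u/\eps)-\frac12\int_0^1\vartheta\,g\cdot\nabla^2\psi(\theta^*)g\dd t+O(\eps).\label{eq:perturb}
\end{align}
Put $\kappa_k:=n(\vartheta_{k-1}-\vartheta_k)/\vartheta_k$. These numbers are nonnegative and bounded, and $\kappa_k=\kappa(t_k)+O(1/n)$ except for at most two indices. For any sequence $(H_k)$,
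\begin{equation}\label{eq:abel}
 \sum_{k=1}^n\vartheta_k(H_k-H_{k-1})=\vartheta_nH_n-\vartheta_0H_0+\frac1n\sum_{k=1}^n\vartheta_k\kappa_kH_{k-1}.
\end{equation}

\subsection{Lower bounds for the linear loss}

The next lemma accounts for a barrier and for the absence of large families near it.

\begin{lemma}\label{lem:barrier}
Fix $g$, $n$, $x>0$ and functions $U_k:[0,\infty)\to\RR$. Along a word define $H_0:=4\log n$ and, as long as $H_{k-1}\ge0$,
\[
 H_k:=H_{k-1}+W_k-W_{k-1}+U_k(H_{k-1}).
\]
Suppose that
\[
 \Pi_m:=\prod_{k\le m}\one_{\{H_{k-1}\ge0\}}\,\e^{-U_k(H_{k-1})}\bigl(1-\tau_0(x)\one_{\{H_{k-1}\le x\}}\bigr)
\]
satisfies $\EE_\QQ\Pi_m\le n$ for all $m\le n$. Then, with probability at least $1-2\rho n^{-2}$, all $|u|=n$ satisfy
\[
 \cL^g(u)\ge-4\vartheta_0\log n+\sum_{k=1}^n\vartheta_k\inf_{H\ge0}\{\kappa_kH/n-U_k(H)\}.
\]
\end{lemma}

\begin{proof}
Say that a particle fails if its value $H$ is negative, or if $H\le x$ and it has more than $\e^x$ children. Given its ancestry, this has probability at most $\rho\e^{-H}$, by Markov's inequality. Sum $\e^{-H}$ over the particles of generation $m$ with no failing strict ancestor. By the many to one formula and $\EE[N;N\le\e^x]=\rho(1-\tau_0(x))$, this sum has expectation $n^{-4}\EE_\QQ\Pi_m\le n^{-3}$. So a failure occurs in generations $0,\dots,n$ with probability at most $2\rho n^{-2}$. If none occurs, all $H_k$ are nonnegative and \eqref{eq:abel} gives the bound.
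\end{proof}

Fix a smooth function $\mathfrak b\not\equiv0$ with $0\le\mathfrak b\le\one_{[0,1]}$. For $\eta\ge0$ and $0<t<t_*$, let $\mu_\eta(t)$ be the lowest Dirichlet eigenvalue on $(0,\infty)$ of
\begin{equation}\label{eq:operator}
 -\tfrac12\sigma(t)^2\partial_y^2+\kappa(t)y+\eta\,\mathfrak b(y).
\end{equation}
It is continuous in $t$ and strictly increasing in $\eta$. The Airy equation gives $\mu_0=2^{-1/3}\mathsf a_1(\sigma\kappa)^{2/3}$. Put
\[
 c_\rho(\eta):=\int_0^{t_*}\vartheta\mu_\eta\dd t,\qquad \mathbb N_\eta:=\{n:\tau_0(n^{1/3})\ge\eta n^{-2/3}\}.
\]
Thus $\mathbb N_0$ contains every $n$, $c_\rho(0)=c_\rho$, and $c_\rho(\eta)>c_\rho$ for $\eta>0$.

\begin{proposition}[Lower bounds for the linear loss]\label{prop:loss}
Each of the following holds almost surely.
\begin{enumerate}
\item For all large $n$ with $x_n\ge n^{1/3}$, $\min_{|u|=n}\cL(u)\ge cx_n$.
\item For fixed $g$ and $\eta$ with $\mathbb N_\eta$ infinite, $\liminf_{n\in\mathbb N_\eta}\eps\min_{|u|=n}\cL^g(u)\ge c_\rho(\eta)$.
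\end{enumerate}
\end{proposition}

\begin{proof}
(i) Use Lemma~\ref{lem:barrier} with $x=x_n/2$ and $U_k=-\tau_0(x)\one_{[0,x]}$, so that $\Pi_m\le1$. The $k$th infimum is $\min\{\tau_0(x),\kappa_kx/n\}$. By \eqref{eq:tau}, $\tau_0(x)\ge x_n/n-\e^{-x}\ge x/n$ for the $n$ under consideration. Since $\kappa>0$ on $(0,t_*)$, the sum is at least $cx_n$. Borel--Cantelli gives (i).

(ii) \emph{Test functions.} Put $\nu:=-\theta^*\cdot\nabla^2\psi(\theta^*)g$. For $t_k\le t_*$, the increment $W_k-W_{k-1}$ is bounded. Under $\QQ$ it has mean $B-\Lambda(\theta_k)=\eps\nu(t_k)+O(\eps^2)$ and second moment $\sigma(t_k)^2+O(\eps)$.

Fix $\delta>0$, and freeze all coefficients at a time $s\in(0,t_*)$. For small $d>0$, the lowest Dirichlet eigenvalue $\mu'$ of \eqref{eq:operator} on $(-d,\infty)$ is at least $\mu_\eta(s)-\delta$. Let $\varphi>0$ be its eigenfunction. For $y\ge1$ it is a rescaled translate of $\operatorname{Ai}$, so it decays faster than every exponential, as do its derivatives. The function $\chi_0:=\e^{-\nu y/\sigma^2}\varphi$ satisfies
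\[
 \tfrac12\sigma^2\chi_0''+\nu\chi_0'=\Bigl(\kappa y+\eta\mathfrak b-\mu'-\frac{\nu^2}{2\sigma^2}\Bigr)\chi_0 .
\]
For a small $\delta'>0$ set
\[
 \chi:=\chi_0+\delta',\qquad U:=(\tfrac12\sigma^2\chi''+\nu\chi')/\chi-\eta\mathfrak b+2\delta .
\]
On $[-d/2,\infty)$, $\chi$ is bounded above and below by positive constants, its derivatives are bounded, and $U$ is bounded. If $\delta'$ is small, $\chi_0/\chi$ is close to one on the bounded set where $y\ge0$ and $\kappa y\le\mu'$. Hence, for $y\ge0$,
\[
 U(y)\le(\kappa y-\mu')\chi_0/\chi+2\delta\le\kappa y-\mu_\eta(s)+4\delta .
\]
Since $U$ is bounded and $\kappa(s)>0$, continuity gives, for all $t$ near $s$ and all $y\ge0$,
\begin{equation}\label{eq:test}
 \tfrac12\sigma(t)^2\chi''+\nu(t)\chi'-(\eta\mathfrak b+U)\chi\le-\delta\chi,\qquad
 \kappa'y-U(y)\ge\mu_\eta(t)-5\delta,
\end{equation}
the second inequality holding for all $\kappa'$ near $\kappa(s)$. By compactness, we can split $[\delta,t_*-\delta]$ into finitely many intervals, each served by one pair $(\chi,U)$.

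\emph{The supermartingale.} Take $x=1/\eps$. If $t_k$ lies in one of these intervals, let $U_k(H):=\eps^2U(\eps H)$. Otherwise let $U_k:=0$, so that $\Pi_k\le\Pi_{k-1}$. In the first case, put $y:=\eps H_{k-1}$. For large $n\in\mathbb N_\eta$, Taylor's formula and \eqref{eq:test} give
\[
 \EE_\QQ[\Pi_k\chi(\eps H_k)\mid\xi_1,\dots,\xi_{k-1}]\le\Pi_{k-1}\bigl\{(1-\delta\eps^2)\chi(y)+O(\eps^3)\bigr\}\le\Pi_{k-1}\chi(y).
\]
So each interval multiplies $\EE_\QQ\Pi_m$ by a bounded factor, and Lemma~\ref{lem:barrier} applies. With the second part of \eqref{eq:test} and Borel--Cantelli, the lower limit in (ii) is at least $\int_\delta^{t_*-\delta}\vartheta(\mu_\eta-5\delta)\dd t$. Let $\delta\downarrow0$.
\end{proof}

\subsection{A matching lineage}

\begin{proposition}[Upper bound for the linear loss]\label{prop:match}
Under \eqref{eq:tail}, almost surely on $\cS$, $\limsup_n\eps\min_{|u|=n}\cL(u)\le c_\rho$.
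\end{proposition}

\begin{proof}
Take $g=0$ and fix $R,\delta>0$. For $t\in[0,1]$, let $\mu^R(t)$ be the lowest Dirichlet eigenvalue of $-\frac12\sigma(t)^2\partial_y^2+\kappa(t)y$ on $(0,R)$. As $R\to\infty$ it decreases to $\mu_0(t)$ on $(0,t_*)$ and to $0$ on $(t_*,1]$.

\emph{Test functions.} Put
\[
 \mathcal D_t\chi:=\tfrac12\sigma(t)^2\chi''+(\mu^R(t)+\delta-\kappa(t)y)\chi .
\]
Let $\varphi$ be the positive eigenfunction at time $t$, extended to $\RR$ as a solution of its differential equation. It has simple zeros at $0$ and $R$. For small $\delta'>0$,
\[
 \mathcal D_t(\varphi+\delta'\varphi^2)=\delta\varphi+\delta'\bigl(\sigma^2\varphi'^2+O(\varphi^2)\bigr)>0\qquad\text{on }[0,R].
\]
Use compactness separately on $[0,t_*]$ and $[t_*,1]$. We obtain smooth functions $\chi_t$, piecewise constant in $t$ with finitely many pieces, such that $\mathcal D_t\chi_t\ge c>0$ on $[0,R]$. Each is positive on $(0,R)$ with simple zeros at both ends, so any two are comparable there. After multiplying them by constants, we may assume that $\chi_t(y)$ is nondecreasing in $t$ for $y\in[0,R]$.

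\emph{The set of words.} Let $m:=n-\lfloor n^{2/3}\rfloor$, $H_0:=1$, and
\[
 H_k:=H_{k-1}-\theta_k^*\cdot(\xi_k-v_k^*)+\one_{\{k\le m\}}\,\eps^2\bigl(\kappa(t_k)\eps H_{k-1}-\mu^R(t_k)-\delta\bigr).
\]
Let $E_k$ be the event that $0<\eps H_i<R$ for all $i\le k$. Let $E$ be the event that $E_m$ holds, $\eps H_k\ge-\delta$ for $k>m$, and $\eps H_n\le\delta$. By \eqref{eq:slack} and \eqref{eq:abel}, every word in $E$ satisfies
\begin{equation}\label{eq:onE}
 \eps\cL\le\int_0^1\vartheta\mu^R\dd t+C(\rho)\delta+o(1).
\end{equation}
Under $\QQ$, the displacement of $\eps H$ during the last $n-m$ steps converges to a Brownian motion of variance $\sigma(1)^2$ on a unit time interval, by Donsker's theorem. Such a motion follows any given line segment within $\delta/2$ with positive probability. Hence $\QQ(E\mid\xi_1,\dots,\xi_m)\ge c_1>0$ on $E_m$, for large $n$. Rescale all $\chi_t$ by one constant so that $\chi_t\le c_1/2$ on $[0,R]$.

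\emph{The weights.} Take $K:=\lceil\e^{\delta/\eps}\rceil$. By \eqref{eq:tail} and \eqref{eq:trunc}, $\rho_K/\rho=1-o(\eps^2)$. Since $\omega^*\in\cC_\rho$, the sums $\Sigma_k:=\sum_{i\le k}(B-L(v_i^*))$ are at least $-C$. For $|\ba|=k$ define
\[
 h(\ba):=\e^{-H_k-\Sigma_k}\times\begin{cases}\chi_{t_k}(\eps H_k)\one_{E_k},&k<m,\\(\rho_K/\rho)^{n-k}\,\QQ(E\mid\ba),&k\ge m .\end{cases}
\]
At $k=m$ the second expression dominates the first, for large $n$. For $|\ba|\ge m$, \eqref{eq:sub} holds with equality. Let $|\ba|=k-1<m$, $\ba\in E_{k-1}$ and $y:=\eps H_{k-1}$. Near $[0,R]$ we have $\chi_t\one_{(0,R)}\ge\chi_t$, so Taylor's formula gives
\[
 \frac{\rho_K}4\sum_sh(\ba s)\ge\e^{-H_{k-1}-\Sigma_{k-1}}\bigl\{\chi_{t_k}(y)+\eps^2\mathcal D_{t_k}\chi_{t_k}(y)+o(\eps^2)\bigr\}\ge h(\ba)
\]
for large $n$. Thus \eqref{eq:sub} holds throughout. Also $h\le C\e^{\delta/\eps}$ and $h(\varnothing)\ge c\eps$.

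By Lemma~\ref{lem:weights}, applied to a multiple of $h$, the set $E$ is realized with probability at least $\e^{-3\delta/\eps}$ for large $n$. Lemma~\ref{lem:amplify} and \eqref{eq:lin} then give, almost surely on $\cS$ and for all large $n$, a particle satisfying \eqref{eq:onE} with a larger $C(\rho)$. Let $\delta\downarrow0$ and then $R\to\infty$.
\end{proof}

\subsection{The quadratic remainder}

The paths $e_u/\eps$ have variation of order $n^{1/3}$, so their uniform convergence does not imply convergence of their areas. The next lemma rules out area hidden at small scales.

\begin{lemma}\label{lem:remainder}
Along a sequence of $n$, let $u=u_n$ satisfy \eqref{eq:alltilts}. Suppose that there are $\tilde\omega_n\in\cC_\rho$ with
\[
 \norm{\omega_u-\tilde\omega_n}_\infty=O(\eps^2),\qquad\norm{\dot{\tilde\omega}_n-v^*}_{L^2}=O(\eps).
\]
Then, along a subsequence, $e_u/\eps$ converges uniformly to a path $f$ with $\dot f\in L^2$, and $A(e_u)/\eps^2\to A(f)$.
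\end{lemma}

\begin{proof}
Put $\tilde e:=\tilde\omega_n-\omega^*$. The paths $\tilde e/\eps$ are bounded in $H^1$. Along a subsequence they converge uniformly to some $f\in H^1$, and so do the paths $e_u/\eps$. By \eqref{eq:area}, $A(\tilde e)/\eps^2\to A(f)$. It remains to show that $A(e_u)-A(\tilde e)=o(\eps^2)$.

Cut the steps into blocks of length $\lceil n^{1/4}\rceil$, the last one possibly shorter. Let $\bar e$ interpolate $e_u$ linearly between the ends of the blocks. Then $\norm{e_u-\bar e}_\infty=O(n^{-3/4})=o(\eps^2)$, so $A(e_u)-A(\bar e)=o(\eps^2)$ by \eqref{eq:area}. Since $\norm{\bar e-\tilde e}_\infty=O(\eps^2)$ and $\Var\tilde e\to0$, another use of \eqref{eq:area} reduces the claim to $\Var\bar e\to0$.

Let $s_k\in\{\pm1\}^2$ be the signs of the increment of $e_u$ over the block containing step $k$. Then $\sum_ks_k\cdot(\xi_k-v_k^*)=n\Var\bar e+O(1)$. Since $e_u\to0$ uniformly and $J_1(\omega^*)=B$,
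\[
 \sum_{k\le n}\bigl(\theta_k^*\cdot\xi_k-\psi(\theta_k^*)-B\bigr)=o(n).
\]
For fixed $\delta>0$, apply \eqref{eq:alltilts} to $\theta_k=\theta_k^*+\delta s_k$, for which $\norm\theta_V=O(n^{3/4})$. As $\nabla^2\psi\le\mathrm{Id}$, we obtain $\delta n\Var\bar e-\delta^2n\le o(n)$. Hence $\limsup\Var\bar e\le\delta$ for every $\delta>0$.
\end{proof}

\subsection{Proofs of the main theorems}

Work on $\cS$ and on the almost sure event where \eqref{eq:alltilts} and Proposition~\ref{prop:loss} hold, the latter for all rational $\eta$ and all $g$ with rational coefficients. Negating every letter preserves the law of the process and all central coordinates. We may therefore assume the same statements for the negated process, and fix the sign in \eqref{eq:stability} as we wish. For a particle $u_n$, let $\tilde\omega_n\in\cC_\rho$ be the path supplied by Proposition~\ref{prop:outer}. Put $\Delta_n:=\Gamma_\rho-M_n^Z/n^2$.

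\begin{proof}[Proof of Theorem~\ref{thm:airy}]
\emph{The price of a deviation.} Suppose that $e_{u_n}/\eps\to f\in H^1$ uniformly along a sequence in $\mathbb N_\eta$. Insert Proposition~\ref{prop:loss}(ii) in \eqref{eq:perturb}, and take the supremum over the maps $g$, which are dense in $L^2$. With $\theta^*=(p,q)$, this gives
\begin{equation}\label{eq:price}
 \liminf\eps\cL(u_n)\ge c_\rho(\eta)+\mathcal I(f),\qquad
 \mathcal I(f):=\frac12\int_0^1\vartheta\,\bigl(\dot f_1^2\cosh^2p+\dot f_2^2\cosh^2q\bigr)\dd t .
\end{equation}
Since $\cosh^2z\ge z/\tanh z$, \eqref{eq:wirtinger} shows that $\mathcal I(f)\ge\mathcal E(\dot f)\ge A(f)$.

\emph{Lower bound on the deficit.} Let $u_n$ attain $M_n^Z$, and consider a sequence in $\mathbb N_\eta$ along which $\Delta_n/\eps^2$ is bounded above. Then $\Gamma_\rho-A(\tilde\omega_n)=O(\eps^2)$ by \eqref{eq:area}. By \eqref{eq:stability}, Lemma~\ref{lem:remainder} applies along a subsequence. There, \eqref{eq:deficit} and \eqref{eq:price} give
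\[
 \liminf\Delta_n/\eps^2\ge c_\rho(\eta)+\mathcal I(f)-A(f)\ge c_\rho(\eta).
\]
Hence $\liminf_{n\in\mathbb N_\eta}\Delta_n/\eps^2\ge c_\rho(\eta)$. The case $\eta=0$ is the first assertion. If \eqref{eq:tail} fails, monotonicity of $\tau_0$ shows that $\mathbb N_\eta$ is infinite for some rational $\eta>0$. This gives the last assertion.

\emph{Upper bound on the deficit.} Assume \eqref{eq:tail}, and let $u_n$ minimize $\cL$. By Proposition~\ref{prop:match}, $\limsup\eps\cL(u_n)\le c_\rho$ almost surely. Using $\phi''\ge1$, \eqref{eq:slack} and \eqref{eq:lin}, we get
\[
 \frac12\int_0^1\vartheta\,|\dot{\tilde\omega}_n-v^*|^2\dd t\le-\int_0^1\vartheta\theta^*\cdot(\dot{\tilde\omega}_n-v^*)\dd t\le\frac{\cL(u_n)}n+C\eps^2\le C\eps^2 .
\]
So Lemma~\ref{lem:remainder} applies along every subsequence. By \eqref{eq:price} with $\eta=0$, each limit $f$ has $\mathcal I(f)=0$, and therefore $f=0$. Thus $A(e_{u_n})=o(\eps^2)$, and \eqref{eq:deficit} gives $\limsup\Delta_n/\eps^2\le c_\rho$.
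\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rate} for $\rho<4$]
By Theorem~\ref{thm:airy}, $n\Delta_n\ge\frac12c_\rho n^{1/3}$ for large $n$. This is enough when $x_n\le n^{1/3}$. Otherwise, let $u_n$ attain $M_n^Z$. Then $\Gamma_\rho-A(\tilde\omega_n)\le\Delta_n+C\eps^2\le C\Delta_n$. By \eqref{eq:area} and \eqref{eq:stability},
\[
 |A(e_{u_n})|\le|A(\tilde\omega_n-\omega^*)|+C\eps^2\le C\Delta_n .
\]
Now \eqref{eq:deficit} gives $\cL(u_n)\le Cn\Delta_n$, and Proposition~\ref{prop:loss}(i) gives $n\Delta_n\ge cx_n$. In both cases $\Delta_n\ge cw_n/n$.
\end{proof}

\end{document}
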